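\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\PR}{\mathbb{P}(\mathbb{R}^d)}
\newcommand{\PT}{\mathbb{P}(TM)}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Extremal exponents via fixed points]{Extremal exponents of conservative random products via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Barrientos and Malicet: if one adds to an ergodic family of conservative diffeomorphisms a map from a suitable $C^1$-open and $C^r$-dense set, the random product has non-zero extremal Lyapunov exponents. The argument is the same in every dimension $d\geq 2$ and needs no classification of the invariant measures of linear cocycles.
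\end{abstract}
\maketitle

\section{Introduction}

Furstenberg~\cite{F63} proved that a random product of unimodular matrices grows exponentially unless the matrices preserve a common probability measure on the projective space. This criterion was extended to linear cocycles and to random diffeomorphisms in~\cite{Le86,Ca87,Ba89}. For diffeomorphisms, however, the obstruction is a field of measures which depends only measurably on the point, and it is not clear that a smooth perturbation can remove it. Without the conservative assumption, there are open sets of iterated function systems having ergodic measures with only zero exponents~\cite{BBD14}.

In the conservative case, Barrientos and Malicet~\cite{BM} showed that the obstruction can be removed by a $C^r$-small perturbation of one generator, provided that the other generators act ergodically. Independently, Obata and Poletti~\cite{OP18} obtained a positive integrated exponent for a $C^1$-open and $C^1$-dense set of conservative random products on surfaces. Our purpose is to give an elementary proof of the theorem of~\cite{BM}.

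\subsection{Conservative random products}
Let $M$ be a Riemannian manifold of finite volume and dimension $d\geq2$, let $m$ be its normalized volume, and let $\Diff^r_m(M)$ be the group of $C^r$-diffeomorphisms preserving $m$. A countable subgroup is \emph{ergodic} if its invariant measurable sets have measure $0$ or $1$.

Take $f_1,\dots,f_k\in\Diff^1_m(M)$ generating an ergodic group, and a probability vector $p=(p_1,\dots,p_k)$ with positive entries. For $\omega\in\{1,\dots,k\}^\N$ write $f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$. By the ergodic theorems of Kakutani and Kingman, the limits
$$
\lambda_+=\lim_{n\to\infty}\frac1n\log\|Df^n_\omega(x)\|
\quad\text{and}\quad
\lambda_-=\lim_{n\to\infty}\frac1n\log\|Df^n_\omega(x)^{-1}\|^{-1}
$$
exist almost everywhere and in $L^1$ with respect to $p^\N\times m$, and are constant. They are the \emph{extremal Lyapunov exponents} $\lambda_\pm(f_1,\dots,f_k)$. If $M$ is not compact, this definition requires $\log\|Df_i\|\in L^1(m)$, which is understood whenever exponents are mentioned. In that case the reader may use either the compact-open or the Whitney topologies: we prove openness in the former, and density by compactly supported perturbations.

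\begin{mainthm}[Barrientos--Malicet]\label{thmA}
Let $r\geq1$ and $k\geq2$, and suppose that $f_1,\dots,f_{k-1}\in\Diff^r_m(M)$ generate an ergodic group. Then $\Diff^r_m(M)$ contains a $C^1$-open and $C^r$-dense set $\mathcal U$ such that
$$
\lambda_-(f_1,\dots,f_k)<0<\lambda_+(f_1,\dots,f_k)\quad\text{for all $f_k\in\mathcal U$.}
$$
\end{mainthm}

The proof in~\cite{BM} rests on a theorem of Arnold, Cong and Oseledets~\cite{ACO}, based on ingredients of Zimmer's reduction theory~\cite{Z84}, which gives a measurable frame where all the invariant projective measures are products. That theorem is reproved in~\cite{BM} for $d=2$ and for essentially bounded cocycles. The proof also imports Ledrappier's invariance principle~\cite{Le86} and a genericity result for pairs of matrices~\cite{ASV13}. We quote none of these results.

From~\cite{BM} we keep the general plan: vanishing exponents give an invariant measure, which is then destroyed by changing derivatives at finitely many points provided by Lusin's theorem. The difference is that we do not describe the invariant measures. We choose one point $a$ with a dense orbit under $f_1,\dots,f_{k-1}$, and perturb $f_k$ so that many words in the generators fix $a$. An invariant measure forces the derivatives of these words at $a$ to satisfy a quadratic equation, while the perturbation lets us choose these derivatives in open sets. Reading an obstruction at periodic points is a familiar idea for cocycles over hyperbolic systems (see~\cite{V08,OP18}). The task here is to make it work for fields that are merely measurable.

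\subsection{Invariant fields and fixed points}
Let $\G$ be the group of real $d\times d$ matrices of determinant $\pm1$. Let $\sP$ be the space of probability measures on $\PR$, with a metric inducing the weak$^*$ topology. It is compact, and $\G$ acts continuously on it.

Fix a measurable orthonormal frame of $TM$ which is continuous on an open set $M_0$ of full measure in the interior of $M$. To get one, cover $M$ up to a null set by countably many disjoint coordinate domains. This frame identifies each $T_xM$ with $\R^d$, so $Df(x)\in\G$ for every $f\in\Diff^1_m(M)$.

\begin{defi}
A \emph{field} is a measurable map $\mu:M\to\sP$. We say that $f\in\Diff^1_m(M)$ \emph{preserves} $\mu$ if $\mu(f(x))=Df(x)\mu(x)$ for almost every $x$.
\end{defi}

By disintegration, fields correspond to probability measures on $\PT$ that project on $m$. A field is preserved by $f$ exactly when its measure is invariant under the homeomorphism $\hat f$ of $\PT$ induced by $Df$. The maps preserving a given field form a group.

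The following result replaces the classification of invariant measures. What matters is that the point $a$ is chosen \emph{before} the field.

\begin{mainthm}\label{thmB}
Let $\Gamma\subset\Diff^1_m(M)$ be a countable ergodic group. Almost every $a\in M$ has the following property. For every field $\mu$ preserved by $\Gamma$, there are a vector $v\neq0$ and a quadratic form $q\neq0$ on $\R^d$ such that
$$
q(Dw(a)v)=q(v)
$$
for all $w\in\Diff^1_m(M)$ that fix $a$ and preserve $\mu$.
\end{mainthm}

\subsection{Vanishing exponents}
Invariant fields come from the following form of Furstenberg's criterion, due to Ledrappier~\cite{Le86} and Carverhill~\cite{Ca87}. We include a proof so that the paper is self-contained.

\begin{mainthm}\label{thmC}
Suppose that $f_1,\dots,f_k\in\Diff^1_m(M)$ generate an ergodic group and that $\lambda_+(f_1,\dots,f_k)=0$. Then some field is preserved by all the $f_i$.
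\end{mainthm}

\subsection{Organization of the paper}
Section~\ref{secA} deduces Theorem~\ref{thmA} from Theorems~\ref{thmB} and~\ref{thmC}. These are proved in Sections~\ref{secB} and~\ref{secC}, respectively.

\section{Non-zero exponents: Proof of Theorem~\ref{thmA}}\label{secA}

\subsection{Breaking the quadratic equations}
Let $N$ be the dimension of the space of polynomials of degree at most two in $d^2$ variables.

\begin{lem}\label{lem:quadric}
Given non-empty open sets $O_1,\dots,O_N\subset\G$, there are $A_i\in O_i$ such that no vector $v\neq0$ and quadratic form $q\neq0$ satisfy $q(A_iv)=q(v)$ for all $i$.
\end{lem}

\begin{proof}
For $v\ne0$ and $q\neq0$, consider the polynomial $P_{v,q}(A)=q(Av)-q(v)$. It does not vanish identically on any $O_i$, because $\{Av:A\in O_i\}$ is open in $\R^d$ (as $d\geq2$) and $q$ is not constant on any non-empty open set.

We choose the $A_i$ successively. Let $\mathscr F_i$ be the linear span of those $P_{v,q}$ that vanish at $A_1,\dots,A_i$, so that $\dim\mathscr F_0\leq N$. If $\mathscr F_{i-1}\neq0$, take some $P_{v,q}\in\mathscr F_{i-1}$ and choose $A_i\in O_i$ with $P_{v,q}(A_i)\neq0$. Then $\mathscr F_i\subsetneq\mathscr F_{i-1}$. If $\mathscr F_{i-1}=0$, choose any $A_i\in O_i$. In the end $\mathscr F_N=0$, as required.
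\end{proof}

\subsection{Local perturbations}
The next lemma is standard.

\begin{lem}\label{lem:pert}
Let $\mathcal V\subset\Diff^r_m(M)$ be a $C^r$-neighborhood of a map $g_0$, let $a_1,\dots,a_N$ be distinct interior points of $M$, and let $S\subset M$ be dense. There are points $b_i\in S$ and non-empty open sets $O_i\subset\G$ such that, for every choice of $B_i\in O_i$, some $g\in\mathcal V$ coincides with $g_0$ outside a compact set and satisfies
$$
g(a_i)=b_i\quad\text{and}\quad Dg(a_i)=B_i\qquad\text{for $i=1,\dots,N$.}
$$
\end{lem}

\begin{proof}
Take disjoint charts centered at the points $g_0(a_i)$ in which $m$ is the Lebesgue measure. In one of them, let $\chi$ be a smooth compactly supported function equal to $1$ near $0$. For $j\neq l$ and any smooth $\psi$, the vector field $(\partial_l\psi)e_j-(\partial_j\psi)e_l$ has zero divergence. For $\psi=\chi x_l$, $\chi x_l^2/2$ and $\chi x_jx_l$, it coincides near $0$ with $e_j$, $x_le_j$ and $x_je_j-x_le_l$, respectively. Linear combinations give compactly supported divergence-free vector fields $Y_u$ and $Y_X$, depending linearly on $u\in\R^d$ and on a traceless matrix $X$, with $Y_u(x)=u$ and $Y_X(x)=Xx$ near $0$.

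Let $h$ be the time-one map of $Y_X$ followed by that of $Y_u$. It is conservative, is supported in a fixed compact set, and tends to the identity in $C^\infty$ as $(u,X)\to0$. For small $u$ we have $h(0)=u$ and $Dh(0)=e^X$.

Do this in all the charts, with parameters $(u_i,X_i)$, and let $g$ be $g_0$ followed by the resulting maps. For small parameters, $g\in\mathcal V$. Fix small $u_i$ so that the points $b_i=g(a_i)$ lie in $S$. As $X_i$ varies near $0$, the matrix $e^{X_i}$ covers a neighborhood of the identity in $\G$. Hence $Dg(a_i)$, which does not depend on the other $X_j$, covers a non-empty open set $O_i\subset \G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Let $\Gamma$ be the group generated by $f_1,\dots,f_{k-1}$, and set
$$
\mathcal U=\{g\in\Diff^r_m(M):\ \text{no field is preserved by both $\Gamma$ and $g$}\}.
$$
Every $A\in\G$ satisfies $1\leq\|A\|\leq\|A^{-1}\|^{d-1}$, so $0\leq\lambda_+\leq-(d-1)\lambda_-$. By Theorem~\ref{thmC}, it follows that $\lambda_-<0<\lambda_+$ whenever $f_k\in\mathcal U$.

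\subsubsection{Openness}
Suppose that $g_n\notin\mathcal U$ and $g_n\to g$ in $C^1$ on compact sets. Let $\eta_n$ be a measure on $\PT$ projecting on $m$ and invariant under $\hat f_1,\dots,\hat f_{k-1},\hat g_n$. Since the fibers are compact, the measures projecting on $m$ form a tight and weakly closed family. So a subsequence converges to a probability measure $\eta$ projecting on $m$. It is invariant under $\hat f_1,\dots,\hat f_{k-1}$, and also under $\hat g$ because $\hat g_n\to\hat g$ uniformly on compact sets. Thus $g\notin\mathcal U$.

\subsubsection{Density}
By ergodicity, almost every $\Gamma$-orbit is dense. Fix $a\in M_0$ with a dense orbit and with the property in Theorem~\ref{thmB}, and take distinct points $a_i=\gamma_i(a)$, where $\gamma_1,\dots,\gamma_N\in\Gamma$.

Given a non-empty $C^r$-open set $\mathcal V$, apply Lemma~\ref{lem:pert} to some $g_0\in\mathcal V$ with $S=\Gamma a$, and write $b_i=\beta_i(a)$ with $\beta_i\in\Gamma$. For the maps $g\in\mathcal V$ given by that lemma, the words
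$$
w_i=\beta_i^{-1}\circ g\circ\gamma_i,\qquad i=1,\dots,N,
$$
fix $a$. Their derivatives $A_i=Dw_i(a)$ can be chosen arbitrarily in the open sets $D\beta_i(a)^{-1}O_i\,D\gamma_i(a)$, and we choose them as in Lemma~\ref{lem:quadric}. A field preserved by $\Gamma$ and $g$ would be preserved by every $w_i$. Theorem~\ref{thmB} would then give $v\neq0$ and $q\neq0$ with $q(A_iv)=q(v)$ for all $i$, which is impossible. Therefore $g\in\mathcal U\cap\mathcal V$. \qed

\section{Fields at a fixed point: Proof of Theorem~\ref{thmB}}\label{secB}

\subsection{Furstenberg's lemma}
Call a subset of $\sP$ \emph{degenerate} if a single union of two projective hyperplanes contains the supports of all its elements. The closure of a degenerate set is degenerate. The following observation is due to Furstenberg~\cite{F63}.

\begin{lem}\label{lem:F}
Let $(L_n)$ be an unbounded sequence in $\G$. The set of limits $\lim_n L_n\nu$, taken over all $\nu\in\sP$ for which the limit exists, is degenerate.
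\end{lem}

\begin{proof}
Passing to a subsequence, assume that $\|L_n\|\to\infty$ and $L_n/\|L_n\|\to L$. Then $L\neq0$ and $\det L=0$. Assume also that the subspaces $L_n(\ker L)$ converge to a subspace $V$. Both $V$ and $W=L(\R^d)$ are proper subspaces. Put $Z=\mathbb P(V)\cup\mathbb P(W)$. For every line $\xi\in\PR$ we have $\dist(L_n\xi,Z)\to0$: the lines $L_n\xi$ approach $\mathbb P(V)$ if $\xi\subset\ker L$, and converge to $L\xi\in\mathbb P(W)$ otherwise. By dominated convergence, $\dist(\cdot,Z)$ has zero integral with respect to any of the limits in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
We may assume that $\Gamma$ preserves some field. The proof has three steps. The use of ergodicity in the last one is a direct version of the cocycle reduction argument of~\cite{Z84}.

\subsubsection{Step 1: Choice of the point}
The space of fields is separable for the distance $\int\dist(\mu(x),\mu'(x))\,dm(x)$, and hence so is the subset of fields preserved by $\Gamma$. Let $(\mu_j)_{j\in\N}$ be a dense sequence in this subset, and define
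$$
\Phi(x)=(\mu_j(x))_{j\in\N}\in\sP^\N
\qquad\text{and}\qquad
K(x)=\overline{\{\mu_j(x):j\in\N\}}\subset\sP .
$$
We give $\sP^\N$ the product topology and the diagonal action of $\G$. We give the space of non-empty compact subsets of $\sP$ the Hausdorff metric. Both spaces are compact and metrizable. The maps $\Phi$ and $K$ are measurable, the latter as the pointwise limit of $x\mapsto\{\mu_j(x):j\leq n\}$.

Call a measurable set \emph{thick} at $a$ if it has Lebesgue density one at $a$. By Lusin's theorem and the Lebesgue density theorem, almost every $a\in M_0$ admits a thick set $D_0$ such that
\begin{equation}\label{eq:cont}
\Phi(x)\to\Phi(a)\quad\text{and}\quad K(x)\to K(a)\qquad\text{as $x\to a$, \ $x\in D_0$.}
\end{equation}
We fix any such $a$. Thick sets are stable under finite intersections and under $C^1$-diffeomorphisms fixing $a$. They include the neighborhoods of $a$ and the sets of full measure.

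\subsubsection{Step 2: Limit values of a field}
Now let $\mu$ be any field preserved by $\Gamma$. There are indices $j_n$ such that $\mu_{j_n}\to\mu$ almost everywhere. In particular, $\mu(x)\in K(x)$ almost everywhere. Consider the group
$$
\mathrm H=\{Dw(a):\ w\in\Diff^1_m(M)\text{ fixes $a$ and preserves $\mu$}\}\subset\G
$$
and the set
$$
C=\bigcap_{D\text{ thick at }a}\overline{\mu(D)}\subset\sP .
$$
By compactness, $C\neq\emptyset$. For each $\nu\in C$, every thick set contains a sequence $x_n\to a$ with $\mu(x_n)\to\nu$. We claim that
\begin{equation}\label{eq:C}
C\subset K(a)\qquad\text{and}\qquad AC\subset C\quad\text{for all $A\in\mathrm H$.}
\end{equation}
For the first inclusion, take the sequence in $D_0\cap\{x:\mu(x)\in K(x)\}$ and use~\eqref{eq:cont}. For the second, let $A=Dw(a)$, let $\nu\in C$, and let $D$ be thick. Take the sequence in $w^{-1}(D)$, among the points where $\mu(w(x))=Dw(x)\mu(x)$. Since the frame is continuous at $a$,
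$$
\mu(w(x_n))=Dw(x_n)\mu(x_n)\to A\nu .
$$
Thus $A\nu\in\overline{\mu(D)}$ for every thick $D$, which proves~\eqref{eq:C}.

Suppose that $C$ is degenerate, with supports in the hyperplanes defined by two non-zero linear forms $\ell$ and $\ell'$. Let $v\neq0$ span a line in the support of some $\nu\in C$. For $A\in\mathrm H$, the line spanned by $Av$ lies in the support of $A\nu\in C$. So $q=\ell\ell'$ satisfies $q(Av)=0=q(v)$, and the theorem holds in this case.

\subsubsection{Step 3: The non-degenerate case}
Suppose that $C$ is not degenerate. By~\eqref{eq:C}, neither is $K(a)$, and hence neither is $\{\mu_j(a):j\in\N\}$. Lemma~\ref{lem:F} then gives the following property:
\begin{equation}\label{eq:bounded}
\text{if $\Psi\in\sP^\N$, $L_n\in\G$ and $L_n\Psi\to\Phi(a)$, then $(L_n)$ has a limit point in $\G$.}
\end{equation}

By~\eqref{eq:cont}, the preimage under $\Phi$ of each neighborhood of $\Phi(a)$ has positive measure, so by ergodicity it meets almost every $\Gamma$-orbit. Hence, for almost every $x$, there are $\gamma_n\in\Gamma$ such that
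$$
D\gamma_n(x)\Phi(x)=\Phi(\gamma_n(x))\to\Phi(a).
$$
By~\eqref{eq:bounded}, the matrices $D\gamma_n(x)$ have a limit point in $\G$. Its inverse $L_x$ satisfies $\Phi(x)=L_x\Phi(a)$. We will not need $L_x$ to be measurable in $x$. Refining the sequence $(j_n)$, assume that $\mu_{j_n}(a)$ converges to some $\nu\in\sP$. Letting $n\to\infty$ in $\mu_{j_n}(x)=L_x\mu_{j_n}(a)$, we obtain
\begin{equation}\label{eq:L}
\Phi(x)=L_x\Phi(a)\quad\text{and}\quad\mu(x)=L_x\nu\qquad\text{for almost every $x$.}
\end{equation}

We deduce that $C=\{\nu\}$. Given $\nu'\in C$, take $x_n\to a$ in $D_0$, satisfying~\eqref{eq:L}, with $\mu(x_n)\to\nu'$. Then $L_{x_n}\Phi(a)=\Phi(x_n)\to\Phi(a)$. By~\eqref{eq:bounded} we may assume that $L_{x_n}\to L\in\G$. This limit fixes every $\mu_j(a)$, and therefore it fixes $\nu$. So $\nu'=\lim L_{x_n}\nu=L\nu=\nu$.

By~\eqref{eq:C}, the group $\mathrm H$ fixes $\nu$. As $C=\{\nu\}$ is not degenerate, Lemma~\ref{lem:F} shows that $\mathrm H$ is bounded. Averaging over its compact closure gives an $\mathrm H$-invariant positive definite quadratic form $q$, and the theorem holds with this $q$ and any $v\neq0$. \qed

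\section{Relative entropy: Proof of Theorem~\ref{thmC}}\label{secC}

We iterate the volume of $\PT$ and show that its averages are almost invariant. The entropy computation is the one of Gorodetski and Kleptsyn~\cite[\S2]{GK22}, which has its origins in~\cite{F63,Ba89}.

For probability measures $\alpha\ll\beta$, let $H(\alpha|\beta)=\int\log\frac{d\alpha}{d\beta}\,d\alpha\in[0,\infty]$. We will use Pinsker's inequality $\|\alpha-\beta\|^2\leq2H(\alpha|\beta)$, where $\|\cdot\|$ is the total variation norm.

Let $\eta_0$ be the measure on $\PT$ that projects on $m$ and is rotation invariant on each fiber, and put $\eta_{j+1}=\sum_ip_i\,\hat f_i\eta_j$. All these measures project on $m$ and are equivalent to $\eta_0$. For a unit vector $v\in T_xM$, write
$$
\varphi_i(x,[v])=\log\|Df_i(x)v\|.
$$
Since $|\varphi_i|\leq(d-1)\log\|Df_i(x)\|$, this function is integrable with respect to every $\eta_j$. A matrix $A\in\G$ acts on $\PR$ with Jacobian $\|Av\|^{-d}$ at $[v]$, and $f_i$ preserves $m$. So $\hat f_i$ has Jacobian $e^{-d\varphi_i}$ with respect to $\eta_0$, and a change of variables gives
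$$
H(\hat f_i\eta_j|\eta_0)=H(\eta_j|\eta_0)+d\int\varphi_i\,d\eta_j .
$$
On the other hand, the chain rule for densities gives
$$
\sum_ip_iH(\hat f_i\eta_j|\eta_0)=H(\eta_{j+1}|\eta_0)+\sum_ip_iH(\hat f_i\eta_j|\eta_{j+1}).
$$
By induction on $j$, these identities show that all the entropies involved are finite. We combine them, sum over $j<n$, and use $H(\eta_n|\eta_0)\geq0=H(\eta_0|\eta_0)$:
\begin{align*}
\sum_{j<n}\sum_ip_iH(\hat f_i\eta_j|\eta_{j+1})
&\leq d\sum_{j<n}\sum_ip_i\int\varphi_i\,d\eta_j
=d\iint\log\|Df^n_\omega(x)v\|\,d\eta_0\,dp^\N\\
&\leq d\iint\log\|Df^n_\omega(x)\|\,dm\,dp^\N=o(n).
\end{align*}
The first equality holds because $\eta_j$ is the law of $\hat f^j_\omega(x,[v])$ under $p^\N\times\eta_0$, and this point is independent of $\omega_j$. The last one is the hypothesis $\lambda_+=0$.

Since every $p_i$ is positive, the Pinsker and Cauchy--Schwarz inequalities give $\sum_{j<n}\|\hat f_i\eta_j-\eta_{j+1}\|=o(n)$ for each $i$. Hence the averages $\bar\eta_n=\frac1n\sum_{j<n}\eta_j$ satisfy
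$$
\|\hat f_i\bar\eta_n-\bar\eta_n\|\leq\frac1n\sum_{j<n}\|\hat f_i\eta_j-\eta_{j+1}\|+\frac2n\longrightarrow0 .
$$
They project on $m$, so by tightness they have a weak accumulation point, which also projects on $m$. It is invariant under each of the continuous maps $\hat f_i$, and its disintegration is the required field. \qed

\end{document}
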